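\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{The noise dimension of stochastically perturbed unimodal maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The eigenvalue that governs escape from a noisy chaotic map has a divergent expansion in the noise strength. Its late terms have been fitted to a sum of factorials with complex arguments, but one parameter of the fit, the ``noise dimension'' $\alpha$, has not been identified. We prove this form for the maps $f(x)=(1-(1-2x)^k)/a$ with Gaussian noise, for every even $k$ and every $0<a<1$, and determine all of its parameters. The noise dimension is $\alpha=-1/2-1/k-D_{-\infty}$, where $D_{-\infty}$ is the largest Renyi dimension of the repeller. The rapid oscillation of the fitted values as $a\to0$ is not a property of the true exponent.
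\end{abstract}

\section{Introduction}

Chaos in an open system is transient, and even weak noise changes its lifetime. One-dimensional maps are the simplest setting for this effect, which has been studied near crises~\cite{Rei} and for activated escape~\cite{DG}. For a hyperbolic repeller the escape rate is $\gamma=-\ln\nu$, where $\nu$ is the leading eigenvalue of an evolution operator. The expansion $\nu(\sigma)\sim\sum_m\nu_{2m}\sigma^{2m}$ in the noise strength $\sigma$ can be computed from periodic orbits~\cite{CDMV,CSPVD}. How useful it is depends on the growth of its late terms.

The late terms of a single trace of the operator were obtained by saddle point methods in~\cite{SPVV,PVVSD}. They do not determine those of the eigenvalue, to which ever longer orbits contribute. Dettmann~\cite{Det} computed the eigenvalue of a quartic map to order $\sigma^{64}$ and proposed
\begin{equation}\label{ansatz}
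\nu_{2m}\sim\sigma_0^{-2m}\sum_{n=-\infty}^{\infty}c_n\,(m+\alpha+in\beta)!\,.
\end{equation}
On heuristic grounds he obtained $\sigma_0$ from the most probable path that returns from the critical point to the repeller, and $\beta$ from the scaling factor at the point of return. He fitted $\alpha$ and the $c_n$, and tentatively suggested $\alpha=-1-D_\infty$, where $D_q$ are the Renyi dimensions. He also noted that there is a fractal set of return paths, and left their summation open.

Dettmann and Howard~\cite{DH} extended the fit to the family
\begin{equation}\label{map}
f(x)=\frac1a\bigl(1-(1-2x)^k\bigr),\qquad 0<a<1,\quad k\text{ even}.
\end{equation}
Their values of $\alpha$ contradicted the suggested relation and oscillated ever faster as $a\to0$. They judged a simple relation with any $D_q$ unlikely, and asked for the meaning of $\alpha$ and for its limits as the height or the power of the map grows. We know of no later determination of $\alpha$, and of no proof of (\ref{ansatz}).

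This paper proves (\ref{ansatz}) for the whole family (\ref{map}), with explicit $c_n$, correction terms and an error bound. The values of $\sigma_0$ and $\beta$ proposed in~\cite{Det} are correct, and
\begin{equation}\label{alpha}
\alpha=-\frac12-\frac1k-D_{-\infty}=-\frac32-\frac1k+\frac{\gamma_0}{\ln(2k/a)},
\end{equation}
where $\gamma_0$ is the escape rate without noise. Two of the underlying ideas are old. Large orders of perturbation theory are governed by a path of least action~\cite{BW,Lip}, and transforms of a fractal measure oscillate logarithmically near its edge~\cite{BGM,DF}. The work here lies in controlling the eigenvalue itself and in summing over the return paths.

Section 2 introduces the operators and the return path. In Section 3 the late terms are expressed through the Laplace transform of a measure on the repeller. Section 4 extracts $\alpha$ and the $c_n$ and compares them with the earlier fits, and Section 5 concludes.

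\section{Evolution operators for the escape rate}

Trajectories obey $x_{n+1}=f(x_n)+\sigma\xi_n$ with independent standard Gaussian $\xi_n$. In the variable $u=1-2x$ the noise has variance $\epsilon=4\sigma^2$. The map and its inverse branches $\pm G$ are given by
\[
F(u)=(c+1)u^k-c,\qquad G(z)=\Bigl(\frac{c+z}{c+1}\Bigr)^{1/k},\qquad c=\frac2a-1 .
\]
We have $|G(z)|\le G(|z|)$. On $[0,\infty)$ the function $G$ is increasing and concave, with $G'<1/2$. Also $G(1)=1$ and $G'(1)=1/\Lambda$, where
\[
\Lambda=f'(0)=2k/a>4 .
\]
Put $g=c-1$. By concavity $G(c)<1+g/4$, so we can fix
\[
G(c)<R<1+g/4,\qquad b=3g/4,\qquad\text{and then }R+b<c .
\]

A particle escapes when it leaves $[-R_0,R_0]$, where $1<R_0\le R$. Some margin around $[-1,1]$ is needed because the endpoints belong to the repeller. Its size will not affect the coefficients. The Fokker--Planck operator is
\[
{\cal L}\phi(w)=\int_{-R_0}^{R_0}\frac{e^{-(w-F(u))^2/2\epsilon}}{\sqrt{2\pi\epsilon}}\,\phi(u)\,du ,
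\]
and $\nu(\sigma)$ is its spectral radius on $C[-R_0,R_0]$. Only the even part of $\phi$ enters, so we work with even functions. Below, $C$ denotes positive constants that depend only on $a,k,R,R_0$ and may change from one occurrence to the next. The sign $\asymp$ means that a ratio lies between $1/C$ and $C$.

\subsection{The deterministic operator}

For $|\eta|\le b$ the maps $z\mapsto\eta\pm G(z)$ send the disc $|z|<c$ into $|z|\le R+b$. By the Schwarz--Pick lemma they contract the hyperbolic metric of the larger disc by a fixed factor $\vartheta<1$. Hence any composition $\Psi$ of $n$ such maps satisfies
\begin{equation}\label{contr}
|\Psi'(z)|\le C\vartheta^n\qquad(|z|\le R+b).
\end{equation}
In particular the repeller $X\subset[-1,1]$ is a hyperbolic Cantor set, with halves $X_\pm=\pm G(X)$.

Without noise, the even part of a density evolves under
\[
A\phi(w)=G'(w)\phi(G(w))+G'(-w)\phi(G(-w)).
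\]
The Ruelle--Perron--Frobenius theorem~\cite{Bow} provides $\nu_0=e^{-\gamma_0}$, a positive function $\rho$ and an even probability measure $\mu$ on $X$ such that
\[
A\rho=\nu_0\rho,\qquad \mu(A\phi)=\nu_0\mu(\phi),\qquad\mu(\rho)=1 .
\]
On even Lipschitz functions on $X$ the eigenvalue $\nu_0$ is simple and the rest of the spectrum lies in a smaller disc. The natural measure of the repeller has a density $\asymp1$ with respect to $\mu$. The equation for $\mu$ can be written
\begin{equation}\label{conf}
\int_{X_+}\phi\,d\mu=\frac1{\nu_0}\int_XG'\,(\phi\circ G)\,d\mu .
\end{equation}
We have $\nu_0<1$ because mass is lost. Since $1\le\Lambda G'=G^{1-k}\le(1-a)^{-1}$ on $[-1,1]$, we also have
\begin{equation}\label{nubounds}
2\le\nu_0\Lambda\le 2/(1-a).
\end{equation}

Let $\cal H$ be the space of even functions holomorphic in $|w|<R$ and continuous on the closure, with the supremum norm. The operator $A$ is compact on $\cal H$, because $A\phi$ is holomorphic in $|w|<c$. Restriction to $X$ is injective and $\mu$ is a left eigenvector, so $\nu_0$ is a simple, strictly dominant eigenvalue on $\cal H$ too. Thus $\rho\in\cal H$. Backward orbits approach $X$, so $\rho=\nu_0^{-n}A^n\rho$ is positive on $[-R,R]$. We write $\rho(w)=\sum_l\rho_lw^{2l}$, where $\rho_0>0$.

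We shall also use the Koenigs coordinate $\chi(y)=\lim_j\Lambda^j(1-G^j(y))$, where $G^j$ is the $j$th iterate. It is analytic with $\chi'<0$ on $[-1,1]$, and
\[
\chi\circ G=\chi/\Lambda,\qquad\chi(1)=0,\qquad\chi'(1)=-1 .
\]
In particular $1-G^j(y)\asymp\Lambda^{-j}(1-y)$.

\subsection{The return path}

The function $\eta_0+G(\eta_1+G(\eta_2+\cdots))$ is continuous, increasing and concave on non-negative square-summable sequences. The set where it is at least $c$ therefore has a unique element $p=(p_0,p_1,\dots)$ of least norm. At $p$ the function equals $c$, and its gradient, whose entries are positive, is proportional to $p$. Writing $r_j=p_j+G(p_{j+1}+\cdots)$, we obtain
\begin{equation}\label{path}
r_0=c,\qquad r_j=p_j+G(r_{j+1}),\qquad p_{j+1}=G'(r_{j+1})\,p_j>0 .
\end{equation}
This is the path of~\cite{Det}, whose kicks in the variable $x$ have sizes $p_j/2$.

Since $r_j>1$ we have $p_{j+1}<p_j/\Lambda$. So $r_j$ decreases and $r_j-1=O(\Lambda^{-j})$. We may therefore define the positive constants
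\[
S=\frac12\sum_{j\ge0}p_j^2,\qquad P=\prod_{j\ge1}\Lambda G'(r_j),\qquad B=\frac{Pp_0}{S},\qquad\kappa=cp_0 ,
\]
and $p_j\asymp\Lambda^{-j}$. From $p_0=c-G(r_1)$ and $1<r_1<c$ we get $3g/4<p_0<g$, and so $p_j<g/4$ for $j\ge1$. Comparison with the sequence $(g,0,0,\dots)$ gives $S\le g^2/2$. Consequently
\begin{equation}\label{S1}
S_1:=p_0(2b-p_0)=\frac{g^2}2+\Bigl(p_0-\frac g2\Bigr)(g-p_0)>S .
\end{equation}

Fluctuations about the path involve the quadratic form
\begin{equation}\label{M}
M[\zeta]=\sum_{j\ge1}p_{j-1}|G''(r_j)|\Bigl(\sum_{j'\ge j}\frac{p_{j'}}{p_j}\zeta_{j'}\Bigr)^2 .
\end{equation}
Its matrix elements are $O(\Lambda^{-\max(j,j')})$. Hence the restriction of the form $1+M$ to the orthogonal complement of $p$ has a finite determinant $\Omega\ge1$. Keeping only the coordinates $0,\dots,n$ changes $\Omega$ by an amount exponentially small in $n$.

\section{The late terms of the expansion in the noise strength}

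Put
\[
Z(t)=\int_Xe^{-t(1-y)}d\mu(y),\qquad\tau_l=\frac{2l+1}k .
\]

\begin{theorem}\label{T1}
Let $0<a<1$ and let $k\ge2$ be even. As $\sigma\to0$ the eigenvalue has an asymptotic expansion $\nu(\sigma)\sim\sum_m\nu_{2m}\sigma^{2m}$, independent of $R_0$. As $m\to\infty$,
\begin{equation}\label{late}
\nu_{2m}=\Bigl(\frac{4m}{eS}\Bigr)^m\frac{\sqrt2\,B\,Z(Bm)}{k\sqrt\Omega}
\sum_{l=0}^{k/2-1}\frac{\rho_l}{\Gamma(1-\tau_l)}\Bigl(\frac{aS}{2p_0m}\Bigr)^{\tau_l}
\Bigl(1+O\Bigl(\frac{\ln^Cm}m\Bigr)\Bigr).
\end{equation}
\end{theorem}

The proof occupies the rest of this section. Truncating the operator to polynomials of degree $N$ gives an eigenvalue that is analytic for $|\epsilon|\le\kappa/N$. We write $\nu_{2m}$ as a sum over $N$ of Cauchy integrals of the differences between successive truncations. These integrals concentrate on the return path, where Laplace's method applies.

\subsection{Truncated operators}

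Let $\phi=\sum_l\phi_lw^{2l}\in\cal H$. The function $G'\,(\phi\circ G)$ is holomorphic in a disc of radius greater than $c$, slit along $(-\infty,-c]$. There it equals
\[
\frac1k\sum_{l<k/2}\phi_l\,(c+1)^{-\tau_l}(c+w)^{\tau_l-1}+O\bigl(\|\phi\|\,|c+w|^{1/k}\bigr).
\]
A function that is holomorphic and $O(|c+w|^s)$ in such a domain has $N$th Taylor coefficient $O(c^{-N}N^{-1-s})$~\cite{FO}. So for even $N$ the coefficient of $w^N$ in $A\phi$ is
\begin{equation}\label{darboux}
[w^N]A\phi=\frac{2}{kc^{N+1}}\Bigl[\sum_{l<k/2}\frac{\phi_l}{\Gamma(1-\tau_l)}\Bigl(\frac{ac}{2N}\Bigr)^{\tau_l}+O\bigl(\|\phi\|N^{-1-1/k}\bigr)\Bigr].
\end{equation}

From now on $N$ is even and $\epsilon=he^{2i\theta}$ is complex, with $h>0$ and $|\theta|\le\pi/2$. Let $\eta=e^{i\theta}v$, where $v$ is a real centred Gaussian of variance $h$, and denote averages by $\langle\cdot\rangle$. With $\Pi_N$ the Taylor truncation at degree $N$, define on $\cal H$
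\[
K\phi(w)=\bigl\langle{\bf 1}_{|v|\le b}\,(A\phi)(w+\eta)\bigr\rangle,\qquad
T_N\phi(w)=\bigl\langle(\Pi_NA\phi)(w+\eta)\bigr\rangle .
\]
The operator $T_N$ is a polynomial in $\epsilon$. Taylor's theorem and the symmetry of $v$ give $\|K-A\|\le Ch$.

The Taylor coefficients of $A\phi$ are at most $C\|\phi\|c^{-j}$, and $(R+|v|)/c\le e^{(|v|-b)/c}$. Thus $CN\|\phi\|e^{N(|v|-b)/c}$ bounds the tail $(1-\Pi_N)A\phi$ at $w+\eta$ when $|v|\le b$, and bounds $\Pi_NA\phi$ there when $|v|>b$. Averaging gives
\begin{equation}\label{TK}
\|T_N-K\|\le CNe^{-Nb/c+N^2h/2c^2}\le CNe^{-S_1N/2\kappa}\qquad(h\le\kappa/N).
\end{equation}

We use the perturbation theory of a simple isolated eigenvalue~\cite{Kato}. For small $h$, $K$ has an eigenvalue $\tilde\nu=\nu_0+O(h)$ with a uniform spectral gap. Its right and left eigenvectors are $\tilde\rho=\rho+O(h)$ and $\tilde\mu=\mu+O(h)$, normalised by $\mu(\tilde\rho)=\tilde\mu(\tilde\rho)=1$. Adding a small operator $V$ moves the eigenvalue by $\tilde\mu(V\tilde\rho)+O(\|V\|^2)$, uniformly in $\epsilon$. Hence for $N\ge N_0$ the eigenvalue $\nu^{(N)}(\epsilon)$ of $T_N$ near $\nu_0$ is holomorphic on $|\epsilon|\le\kappa/N$. On this disc the difference $\Delta_N=\nu^{(N)}-\nu^{(N-2)}$ is $O(e^{-N/C})$. More precisely,
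\begin{equation}\label{Delta}
\Delta_N=\bigl([w^N]A\tilde\rho\bigr)\,\tilde\mu(H_N)+O\bigl(N^2e^{-S_1N/\kappa}\bigr),\qquad H_N(w)=\langle(w+\eta)^N\rangle .
\end{equation}

To connect these operators with $\cal L$, take $\epsilon>0$ small. Choose $b_0\in(0,b)$ with $R_0+b_0<F(R_0)$. On $[-R_0,R_0]$, kicks with $|v|\le b_0$ contribute equally to $K\tilde\rho$ and to the even part of ${\cal L}\tilde\rho$. Larger kicks contribute $O(e^{-1/C\epsilon})$ to each. Since $\cal L$ is a positive operator and $\tilde\rho\ge1/C$, it follows that $\nu=\tilde\nu+O(e^{-1/C\epsilon})$. Applying (\ref{TK}) with the largest admissible $N$ gives
\[
\nu=\nu^{(N_0)}(\epsilon)+\sum_{N_0<N\le\kappa/\epsilon}\Delta_N(\epsilon)+O(e^{-1/C\epsilon}).
\]
Fix an order $m_0$ and let $\hat\Delta_N$ be the Taylor polynomial of $\Delta_N$ of degree less than $m_0$. The Schwarz lemma bounds $\Delta_N-\hat\Delta_N$ for $N\le\kappa/\epsilon$, and Cauchy's estimates bound $\hat\Delta_N$ for $N>\kappa/\epsilon$. Both bounds are $C(m_0+1)(N\epsilon/\kappa)^{m_0}e^{-N/C}$, whose sum over $N$ is $O(\epsilon^{m_0})$. So the asymptotic expansion exists, and
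\begin{equation}\label{tele}
4^{-m}\nu_{2m}=[\epsilon^m]\nu^{(N_0)}+\sum_{N>N_0}\frac{h^{-m}}\pi\int_{-\pi/2}^{\pi/2}e^{-2im\theta}\Delta_N(he^{2i\theta})\,d\theta .
\end{equation}
Here and below $h=\kappa/N$. The first term is $O(C^m)$.

\subsection{Concentration on the return path}

Given $|w|\le R$, kicks $\eta_0,\dots,\eta_n$ and signs $s_0=1,s_1,\dots,s_n$, define
\[
z_n=\eta_n+s_nw,\qquad z_j=\eta_j+s_jG(z_{j+1}),\qquad J(\eta)=\prod_{j=1}^nG'(z_j).
\]
We always require $|\eta_j|\le b$ for $j\ge1$, so that $|z_j|\le R+b$ for $j\ge1$ and $|J|\le C^n$. Take independent $\eta_j=e^{i\theta}v_j$, and let $\langle\cdot\rangle'$ include the indicator of this requirement. By the symmetry of the noise,
\begin{equation}\label{iter}
K^nH_N(w)=\sum_{s_1,\dots,s_n}\bigl\langle z_0^N\,J(\eta)\bigr\rangle' .
\end{equation}
The size of the integrand is governed by
\[
U=\frac12\sum_{j=0}^n|\eta_j|^2-\kappa\ln\frac{|z_0|}c-S,\qquad\text{since}\quad|z_0|^Ne^{-|v|^2/2h}=c^Ne^{-(S+U)/h}.
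\]
The next lemma shows that no other path, real or complex, competes with $p$.

\begin{lemma}\label{loc}
For all complex kicks as above, with constants independent of $n$:

(i) $U\ge\frac12\sum_j(|\eta_j|-p_j)^2-C\Lambda^{-n}$.

(ii) If $\Lambda^{-n}\le\delta\le1/C$ and $U\le\delta$, then $|\eta_j-p_j|\le C\sqrt\delta$ for all $j$, and $s_j=1$ whenever $\Lambda^{-j}\ge C\delta$.
\end{lemma}

\begin{proof}
Write $z_j=|z_j|\omega_j$ with $|\omega_j|=1$. For $j<n$ put
\[
E_j=G(|z_{j+1}|)-\Re\bigl(\bar\omega_js_jG(z_{j+1})\bigr)\ge0 ,
\]
so that
\begin{equation}\label{modz}
|z_j|=\Re(\bar\omega_j\eta_j)+G(|z_{j+1}|)-E_j .
\end{equation}
Concavity of $G$ and (\ref{path}) give
\[
p_j(|z_j|-r_j)\le p_j\bigl(\Re(\bar\omega_j\eta_j)-p_j-E_j\bigr)+p_{j+1}(|z_{j+1}|-r_{j+1}).
\]
Sum over $j<n$ and use $\kappa\ln(|z_0|/c)\le p_0(|z_0|-c)$. Terms containing $p_j$ with $j\ge n$ total $O(\Lambda^{-n})$, and we find
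\begin{equation}\label{Ubound}
U\ge\frac12\sum_{j\le n}|\eta_j-p_j\omega_j|^2+\sum_{j<n}p_jE_j-C\Lambda^{-n}.
\end{equation}
This implies (i).

For (ii), write $z=z_{j+1}$ and split $E_j$ into two non-negative parts,
\[
E_j=\bigl(G(|z|)-|G(z)|\bigr)+\tfrac12|G(z)|\,\bigl|\omega_j-s_je^{i\arg G(z)}\bigr|^2 .
\]
Since $(c+|z|)^2-|c+z|^2=2c(|z|-\Re z)$, the first part is at least $(|z|-\Re z)/C$. Hence $(\operatorname{Im}z)^2$ and $(\arg G(z))^2$ are at most $CE_j$. As $|G(z)|\ge1/C$, we conclude that
\begin{equation}\label{phases}
|z_{j+1}|\,|\omega_{j+1}-1|^2\le CE_j,\qquad|\omega_j-s_j|^2\le CE_j .
\end{equation}
If $U\le\delta$, then (\ref{Ubound}) gives $|\eta_j-p_j\omega_j|\le C\sqrt\delta$ and $p_jE_j\le C\delta$. Suppose that $j\ge1$ and that $\Lambda^{-j}/\delta$ exceeds a large constant. Then $j<n$, and $E_j$ and $E_{j-1}$ are small. By (\ref{modz}), $|z_j|\ge G(0)/2$. By (\ref{phases}), $\omega_j$ is close to both $1$ and $s_j$, so $s_j=1$. For these $j$, and for $j=0$, we have $p_j|\omega_j-1|\le Cp_j\sqrt{E_j}\le C\sqrt\delta$. For the remaining $j$ the same bound holds because $p_j\le C\delta$.
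\end{proof}

Put $t=S/h=SN/\kappa$. Part (i) and (\ref{iter}), with $n_1=\lceil\ln N\rceil$ steps, give
\begin{equation}\label{crude}
\|K^{n_1}H_N\|\le N^Cc^Ne^{-t}.
\end{equation}
Since $\tilde\mu=\tilde\nu^{-n_1}\tilde\mu K^{n_1}$, a bound of the same form holds for $\tilde\mu(H_N)$. By (\ref{S1}), the error term in (\ref{Delta}) is exponentially smaller than $e^{-t}$. So the $N$th term of (\ref{tele}) is at most $CS^{-m}t^{m+C}e^{-t}$.

Let $L=\ln m$, and call a contribution to (\ref{tele}) \emph{negligible} if it is $O(e^{-L^2/C}(m/eS)^m)$. Up to a negligible error we need only the terms with
\[
t=m(1+\lambda),\qquad|\lambda|\le L^2/\sqrt m .
\]
For these we fix $n=\lceil L^2\rceil$. The spectral gap of $K$, applied to the function in (\ref{crude}), gives
\begin{equation}\label{gap}
\tilde\mu(H_N)=\tilde\nu^{-n}\mu(K^nH_N)+O\bigl(e^{-L^2/C}c^Ne^{-t}\bigr).
\end{equation}
Let $y\in X_+$ be the value of $z_0$ at $\eta=0$, for $w\in X$. It determines $s_j=\operatorname{sign}F^j(y)$ for $j<n$ and $s_nw=F^n(y)$, so the $z_j$ are functions of $\eta$ and $y$. Iterating (\ref{conf}) turns (\ref{iter}) into
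\begin{equation}\label{sumpaths}
\nu_0^{-n}\mu(K^nH_N)=2\int_{X_+}\Bigl\langle z_0^N\,\frac{J(\eta)}{J(0)}\Bigr\rangle'\,d\mu(y).
\end{equation}
This is the sum over the fractal set of return paths.

Take $\delta=L^4/m$. Where $U>\delta$ we have $e^{-U/h}\le e^{-\delta/2h}e^{-U/2h}$. By part (i), this region contributes at most $C^ne^{-L^4/C}c^Ne^{-t}$ to (\ref{sumpaths}), which is negligible in (\ref{tele}). By part (ii) we may therefore restrict the integrals to
\begin{equation}\label{box}
|\theta|,\ |v_j-p_j|\le\frac{CL^2}{\sqrt m},\qquad y\in X_*=G^{j_*+1}(X),\qquad j_*=\Bigl\lfloor\log_\Lambda\frac m{L^5}\Bigr\rfloor .
\end{equation}
The bound on $\theta$ comes from that on $e^{i\theta}v_0-p_0$. In this region the cutoff on the kicks is inactive.

\subsection{Dependence on the point of return}

We compare $z_0$ with
\[
Y(\eta)=\eta_0+G\bigl(\eta_1+\dots+G(\eta_n+G(r_{n+1}))\bigr),
\]
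which does not depend on $y$ and satisfies $Y(p)=c$. Here $p$ stands for its first $n+1$ coordinates.

\begin{lemma}\label{amp}
Let $y\in X_*$ and let $m$ be large. On the complex polydisc $|\eta_j-p_j|\le1/n$,
\[
\ln\frac{J(\eta)}{J(0)}=O(1),\qquad z_0-Y=O(\Lambda^{-j_*}).
\]
At $\eta=p$,
\[
\frac{J(p)}{J(0)}=P+O(L\Lambda^{-j_*}),\qquad c-z_0=P(1-y)+O(L\Lambda^{-2j_*}).
\]
\end{lemma}

\begin{proof}
By (\ref{contr}),
\begin{equation}\label{shift}
|z_j(\eta)-z_j(0)|\le C\sum_{j'\ge j}\vartheta^{j'-j}|\eta_{j'}| .
\end{equation}
The sum of the right side over $j$ is bounded on the polydisc, which proves the first claim. The points $z_0$ and $Y$ are the images of two points of the disc $|z|\le R+b$ under the same maps $\eta_j+G(\cdot)$, $j=j_*,\dots,0$. By (\ref{contr}), the orbit of any point of that disc is within $C(\vartheta^{j_*-j}+1/n)$ of $r_j$ at index $j$. The derivative of the composition is therefore at most $C\prod_{j=1}^{j_*}G'(r_j)\le C\Lambda^{-j_*}$, which proves the second claim.

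Now put $u_j=r_j-z_j(p)$ and $u_j^0=1-F^j(y)$. For $1\le j\le j_*$ we have $u_j^0=O(\Lambda^{j-j_*})$ and
\begin{equation}\label{urec}
u_{j-1}=u_j\int_0^1G'(r_j-xu_j)\,dx,\qquad u^0_{j-1}=u^0_j\int_0^1G'(1-xu^0_j)\,dx .
\end{equation}
All the arguments are positive, where $G'<1/2$, so
\[
|u_{j-1}-u^0_{j-1}|\le\tfrac12|u_j-u_j^0|+C(r_j-1)u_j^0 .
\]
The last term is $O(\Lambda^{-j_*})$, and so is $u_{j_*}-u^0_{j_*}$ by (\ref{shift}). Hence $u_j-u_j^0=O(\Lambda^{-j_*})$ for all $j\le j_*$. Taking a mixed second difference of $\ln G'$, with increments $r_j-1$ and $-xu_j^0$, we get
\[
\frac{G'(r_j-xu_j)}{G'(1-xu_j^0)}=\Lambda G'(r_j)\bigl(1+O(\Lambda^{-j_*})\bigr)\qquad(0\le x\le1).
\]
The product of these relations at $x=1$ gives the third claim, because the factors with $j>j_*$ in $J(p)/J(0)$ and in $P$ multiply to $1+O(\Lambda^{-j_*})$. Inserting the relations in (\ref{urec}) gives the fourth, because the product of the integrals there is $O(\Lambda^{-j_*})$.
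\end{proof}

\subsection{The Gaussian integral}

Insert (\ref{darboux}), (\ref{Delta}), (\ref{gap}) and (\ref{sumpaths}) in (\ref{tele}). For the moment replace $\tilde\nu^{-n}$ by $\nu_0^{-n}$ and $\tilde\rho$ by $\rho$, and drop the remainder in (\ref{darboux}). These changes multiply the integrand by $1+O(L^2/m)$. The term with index $l$ then contributes
\begin{equation}\label{lterm}
\frac{4\rho_l}{\pi kc\,\Gamma(1-\tau_l)}\Bigl(\frac mS\Bigr)^m\Bigl(\frac{aS}{2p_0m}\Bigr)^{\tau_l}\int_{X_*}I(y)\,d\mu(y),
\end{equation}
where
\begin{align*}
I(y)&=\sum_\lambda\int{\cal A}\,e^{m\Phi}\,\frac{d\theta\,dv}{(2\pi S/m)^{(n+1)/2}},\\
\Phi&=\ln(1+\lambda)-2i\theta+\frac{1+\lambda}S\Bigl(\kappa\ln\frac{Y(e^{i\theta}v)}c-\frac{v\cdot v}2\Bigr),\\
{\cal A}&=(1+\lambda)^{(n+1)/2-\tau_l}\,\frac{J(\eta)}{J(0)}\Bigl(\frac{z_0}Y\Bigr)^{\kappa m(1+\lambda)/S}.
\end{align*}
The integral is over (\ref{box}). Since $N$ is even, $\lambda$ runs over a lattice of spacing $2S/\kappa m$.

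Let $\zeta=v-p$. By Lemma~\ref{amp}, $\Phi$ and $\ln\cal A$ are holomorphic and $O(L^C)$ on a polydisc of radius $1/Cn$ about $(\lambda,\theta,\zeta)=0$. Their derivatives up to fourth order near the centre are therefore $O(L^C)$, and the number of variables is $O(L^2)$. The same lemma gives the value of $\cal A$ at the centre,
\begin{equation}\label{A0}
{\cal A}_0=Pe^{-Bm(1-y)}\bigl(1+O(L^C/m)\bigr).
\end{equation}

By (\ref{path}) and (\ref{M}), the function $\kappa\ln(Y/c)$ has gradient $p$ and Hessian $-Q$ at $p$, where $Q=M+pp^T/\kappa$. We ignore the difference between $p\cdot p$ and $2S$, which changes $m\Phi$ by $O(e^{-L^2/C})$. Then $\Phi=-1+\Phi_2+\cdots$ has no linear term, and its quadratic part is
\[
\Phi_2=-\frac{\lambda^2}2+2i\lambda\theta-\theta^2+\frac1S\Bigl(-\frac{\zeta\cdot\zeta}2+i\theta\,p\cdot\zeta-\frac12Q[\zeta+i\theta p]\Bigr).
\]
The coefficient of $\theta^2$ in $S\Re\Phi_2$ is $-(S-Q[p]/2)$. To find its sign, take $\eta=e^{i\theta}p$ with $\theta=1/m$, all $s_j=1$, and $w=G(r_{n+1})$. Then $U=(S-Q[p]/2)\theta^2+O(L^C\theta^3)$, while Lemma~\ref{loc}(ii) forces $U\ge\theta^2/C$. Since $Q\ge0$, it follows that
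\begin{equation}\label{neg}
\Re\Phi_2\le-\frac{\lambda^2}2-\frac{\theta^2}C-\frac{|\zeta|^2}{2S}.
\end{equation}
So with ${\cal A}e^{m\Phi}$ replaced by $|e^{m\Phi_2}|$, the expression for $I$ is $O(1)$, uniformly in $n$.

On the region of integration, Taylor's theorem gives
\[
{\cal A}e^{m\Phi}={\cal A}_0\,e^{-m}e^{m\Phi_2}\bigl(1+{\cal P}+O(L^C/m)\bigr).
\]
Here $\cal P$ is the linear part of $\ln\cal A$ plus the cubic part of $m\Phi$, so it is an odd polynomial. The factors $1+O(L^2/m)$ set aside above can be absorbed in the last term, which contributes $O({\cal A}_0e^{-m}L^C/m)$ to $I$. In the other two terms, (\ref{neg}) lets us extend all ranges to infinity, and Poisson summation replaces $\sum_\lambda$ by $(\kappa m/2S)\int d\lambda$. Both steps have relative errors smaller than any power of $m$. The term $\cal P$ then integrates to zero.

With $\zeta'=\zeta+i\theta p$ we have
\[
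\Phi_2=-\frac12(\lambda-2i\theta)^2+\frac1S\Bigl(-\frac12(1+Q)[\zeta']+2i\theta\,p\cdot\zeta'\Bigr).
\]
Integrating over $\lambda$, then $\zeta$, then $\theta$,
\[
\int\frac{e^{m\Phi_2}\,d\lambda\,d\zeta\,d\theta}{(2\pi S/m)^{(n+1)/2}}
=\frac\pi m\Bigl(\frac{S}{\det(1+Q)\;p\cdot(1+Q)^{-1}p}\Bigr)^{1/2}.
\]
By Cramer's rule the denominator is $p\cdot p$ times the determinant of the form $1+Q$ on the orthogonal complement of $p$. There $Q=M$, so the denominator is $2S\Omega$ up to an error exponentially small in $n$. With (\ref{A0}) we obtain
\[
I(y)=\frac{\pi cB}{2\sqrt{2\Omega}}\,e^{-m}e^{-Bm(1-y)}\bigl(1+O(L^C/m)\bigr).
\]

Outside $X_*$ we have $1-y\ge L^5/Cm$, so the integral of $e^{-Bm(1-y)}$ can be extended to $X$ at negligible cost. It then equals $Z(Bm)$. Finally, (\ref{conf}) gives $\mu(G^j(X))\ge(\nu_0\Lambda)^{-j}$, so $Z(Bm)\ge m^{-C}$, and the negligible terms are absorbed in the error of (\ref{late}). Summing (\ref{lterm}) over $l$ proves Theorem~\ref{T1}.\qed

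\section{Results: $\alpha$ and the Renyi dimension $D_{-\infty}$}

Define
\[
d=\frac{\ln(\nu_0\Lambda)}{\ln\Lambda}=1-\frac{\gamma_0}{\ln\Lambda},
\]
which is positive by (\ref{nubounds}). We first recall why $d=D_{-\infty}$. This dimension describes the most rarefied part of the natural measure:
\[
D_{-\infty}=\lim_{r\to0}\frac{\ln\inf_{y\in X}\mu([y-r,y+r])}{\ln r}.
\]
By (\ref{conf}) and bounded distortion, an interval $\cal I$ of the $j$th stage of the construction of $X$ has $\mu({\cal I})\asymp\nu_0^{-j}|{\cal I}|$. Since $|F'|\le\Lambda$ on $[-1,1]$, we have $|{\cal I}|\ge2\Lambda^{-j}$, and so $\mu({\cal I})\ge|{\cal I}|^d/C$. The intervals containing $y=1$ have $\mu({\cal I})\asymp|{\cal I}|^d$. Every interval $[y-r,y+r]$ with $y\in X$ contains some $\cal I$ with $|{\cal I}|\asymp r$. Hence $D_{-\infty}=d$.

\begin{theorem}\label{T2}
Let $0<a<1$ and let $k\ge2$ be even. Put
\[
\sigma_0^2=\frac S4,\qquad\beta=\frac{2\pi}{\ln(2k/a)},\qquad\alpha=-\frac12-\frac1k-D_{-\infty}.
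\]
Then, as $m\to\infty$,
\begin{equation}\label{main}
\sigma_0^{2m}\nu_{2m}=\sum_{l=0}^{k/2-1}\sum_{n=-\infty}^\infty c_{l,n}\Bigl(m+\alpha-\frac{2l}k+in\beta\Bigr)!+O\bigl((m+\alpha-1)!\,\ln^Cm\bigr),
\end{equation}
where
\begin{align}
c_{l,n}&=\frac{\rho_l}{k\sqrt{\pi\Omega}\;\Gamma(1-\tau_l)}\Bigl(\frac{aS}{2p_0}\Bigr)^{\tau_l}B^{1-d+in\beta}\,W_n,\nonumber\\
W_n&=\frac{\Gamma(d-in\beta)}{\ln\Lambda}\int_{X_-}\chi^{-d+in\beta}\,|\chi'|\,d\mu .\label{Wn}
\end{align}
In particular (\ref{ansatz}) holds with $c_n=c_{0,n}$. The periodic function $\sum_nc_ne^{in\beta x}$ is strictly positive, infinitely many $c_n$ are non-zero, and
\begin{equation}\label{decay}
\frac{|c_n|}{c_0}\le\frac{|\Gamma(d+in\beta)|}{\Gamma(d)}=O\bigl(|n|^{d-1/2}e^{-\pi\beta|n|/2}\bigr).
\end{equation}
\end{theorem}

\begin{proof}
Let $d\hat\mu=|\chi'|\,d\mu$. From (\ref{conf}) and $\chi\circ G=\chi/\Lambda$ we get the exact scaling $\hat\mu(G(E))=\Lambda^{-d}\hat\mu(E)$ for $E\subset X$. Thus there is no atom at $1$. The rest of $X$ is the disjoint union of the sets $G^j(X_-)$, $j\ge0$, so
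\[
\int_Xe^{-t\chi}d\hat\mu=\sum_{j\ge0}\Lambda^{-jd}\int_{X_-}e^{-t\Lambda^{-j}\chi}d\hat\mu=t^{-d}W(\ln t)+O(e^{-t/C}),
\]
where
\[
W(\ln t)=\sum_{j=-\infty}^\infty\int_{X_-}(t\Lambda^{-j})^de^{-t\Lambda^{-j}\chi}d\hat\mu .
\]
The function $W$ is continuous and positive, with period $\ln\Lambda$. In its Fourier coefficients the sum over $j$ combines with the integral over one period to give Euler's integral. This yields $W(x)=\sum_nW_ne^{in\beta x}$ with $W_n$ as in (\ref{Wn}).

Since $1-y\asymp\chi$, $1-y=\chi+O(\chi^2)$ and $|\chi'|=1+O(\chi)$,
\[
\bigl|e^{-t(1-y)}-|\chi'|e^{-t\chi}\bigr|\le C(\chi+t\chi^2)e^{-t\chi/C}\le\frac Ct\,e^{-t\chi/C}.
\]
Integrating gives
\begin{equation}\label{Zas}
Z(t)=t^{-d}\bigl(W(\ln t)+O(1/t)\bigr).
\end{equation}
Insert this in (\ref{late}) and use $(m/e)^m=m!\,(2\pi m)^{-1/2}(1+O(1/m))$. The result is (\ref{main}) with each $(m+s)!$ replaced by $m!\,m^s$. On a vertical line in the $s$ plane,
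\[
(m+s)!=m!\,m^s\bigl(1+O((1+|s|^2)/m)\bigr).
\]
This follows from Stirling's formula for $|s|^2\le m$, and from $|(m+s)!|\le(m+\Re s)!$ otherwise. The bound (\ref{decay}) is immediate from (\ref{Wn}), and it makes these errors summable over $n$. This proves (\ref{main}).

The integrals in (\ref{Wn}) are the Fourier coefficients of a non-zero measure on a circle, namely the image of $\chi^{-d}\hat\mu|_{X_-}$ under $\ln\chi$ modulo $\ln\Lambda$. Its support is nowhere dense, so it cannot have a trigonometric polynomial as density. Since $\Gamma$ has no zeros, infinitely many $c_n$ are non-zero.
\end{proof}

Because the periodic factor is positive,
\[
\alpha=\lim_{m\to\infty}\frac{\ln(\sigma_0^{2m}\nu_{2m}/m!)}{\ln m},
\]
so the coefficients determine $\alpha$ uniquely. The term $1/k$ comes from the singularity of the density at the critical value. The dimension is $D_{-\infty}$ because the return path ends at the most unstable fixed point, where the measure is thinnest. The decay (\ref{decay}) was assumed in~\cite{Det,DH} in order to keep only $|n|\le1$.

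We can now answer the questions of~\cite{DH} about the dependence on the map.

\begin{corollary}
The noise dimension is a real analytic function of $a\in(0,1)$, strictly decreasing for $0<a\le2k/(2k+1)$. It satisfies
\[
\frac{\ln2}{\ln(2k/a)}\le-\alpha-\frac12-\frac1k\le\frac{\ln2-\ln(1-a)}{\ln(2k/a)} .
\]
Thus $\alpha\to-1/2-1/k$ as $a\to0$, and $\alpha\to-1/2$ as $k\to\infty$ at fixed $a$.
\end{corollary}

\begin{proof}
The bounds restate (\ref{nubounds}). Analyticity holds because $\nu_0$ is a simple eigenvalue of $A$, which depends analytically on $c$ with $R$ locally fixed.

For monotonicity, write $\Lambda^n(A^n1)(1)=\sum\prod_{j<n}|y_j|^{1-k}$, summed over the orbits $y_0,\dots,y_n$ of $F$ with $y_0>0$ and $y_n=\pm1$. Put $\psi_j=\partial\ln|y_j|/\partial\ln(c+1)$. Differentiating $y_j=1-(c+1)(1-y_{j-1}^k)$ gives
\[
\psi_{j-1}=\frac{1+y_j(\psi_j-1)}{k(c+y_j)},\qquad\psi_n=0 .
\]
If $a\le2k/(2k+1)$ the denominator is at least $k(c-1)\ge1$, and by induction $0\le\psi_j\le2$. So every product is non-decreasing in $a$. Taking $n$th roots and letting $n\to\infty$ shows that $\nu_0\Lambda$ is non-decreasing. Since $\nu_0\Lambda>1$ and $\Lambda$ is strictly decreasing, $d$ is strictly increasing.
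\end{proof}

For $k=4$ and $a=0.8$ we have $\Lambda=10$, and the published value $\gamma_0=0.991254$ gives $d=0.5695$. This agrees with the $D_{-\infty}$ tabulated in~\cite{Det}. Hence
\[
\alpha=-1.3195 ,
\]
whereas the fit gave $-1.290$. For this map (\ref{decay}) bounds $|c_1|/c_0$ by about $0.024$, and the fitted coefficients of~\cite{Det} have ratio $0.021$.

The corollary shows that the oscillations reported in~\cite{DH} as $a\to0$ do not belong to the exponent itself. We have not repeated those fits, but the formulae above suggest why they were misleading. They used $6\le m\le24$, an interval of length $\ln4$ in $\ln m$. This is shorter than one period $\ln(2k/a)$ for every map in the family, so a change in $\alpha$ is hard to distinguish from a change in the periodic factor. The fitted form also omits the corrections in (\ref{main}). Moreover, the scaling (\ref{Zas}) sets in only when $Bm$ is large, and $B\le2/p_0<4a/(3(1-a))$. For small $a$ the available coefficients lie outside that regime.

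\section{Conclusions}

For the maps (\ref{map}) with Gaussian noise we have proved the conjectured form of the late terms of the weak noise expansion and found all of its parameters. The noise dimension is a shifted Renyi dimension, given by (\ref{alpha}). It can be computed from the deterministic escape rate, the slope at the boundary fixed point and the order of the maximum, with no noise coefficients at all.

The proof uses the special form of the map through the explicit singularity of $G$, its concavity, the bound $|G(z)|\le G(|z|)$ and the inequality (\ref{S1}). For other analytic unimodal maps, provided a real return path dominates, we expect the same formula with $D_{-\infty}$ replaced by the local dimension at the point of return. That extension, the case of non-Gaussian noise, and the monotonicity of $\alpha$ for $a>2k/(2k+1)$ are not proved here.

\end{document}
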